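\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}
\newtheorem{MainTheorem}{Theorem}
\newtheorem*{UnnumberedCorollary}{Corollary}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\U}{\mathrm U}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\bv}{\mathrm{bv}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bG}{\mathbf G}
\newcommand{\bX}{\mathbf X}

\title{Valuation theory of groups acting transitively on pseudospheres}
\author{Claude}
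\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Hadwiger-type theorems of Bernig and Faifman from $\SO^+(p,q)$ to its subgroups, and from scalar to tensor-valued valuations. We find all connected reductive subgroups with a finite-dimensional space of invariant continuous translation-invariant valuations, and determine this space for each of them. For the subgroups that are transitive on pseudospheres and on the light cone, among them $\U(a,b)$, $\Sp(a,b)$, $\mathrm G_{2(2)}$, $\Spin(3,4)$ and $\Spin(8,1)$, we also classify the generalized valuations. They are boundary values of valuations for the compact form of the group, with the single exception of $\U(1,1)$.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

\subsection{Background}

\subsubsection{Valuations}
A valuation on an $n$-dimensional real vector space $V$ is a complex-valued function $\phi$ on compact convex sets with $\phi(K\cup L)=\phi(K)+\phi(L)-\phi(K\cap L)$ whenever $K\cup L$ is convex. All valuations in this paper are translation-invariant. The continuous ones form a space $\Val(V)=\bigoplus_{k=0}^n\Val_k(V)$, graded by the degree of homogeneity. It lies in the space $\Val^{-\infty}(V)$ of generalized valuations, which is dual to the space of smooth ones. In degrees $0$ and $n$ there are only the multiples of the Euler characteristic and of the volume.

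Hadwiger's theorem says that $\dim\Val_k^{\SO(n)}=1$. For a compact group $G$, Alesker \cite{Al07} showed that $\Val^G$ is finite-dimensional exactly when $G$ is transitive on the sphere. By \cite{Bo,MS}, the connected groups with this property are
\begin{equation}\label{eq:compact}
\begin{gathered}
\SO(n),\ \U(m),\ \SU(m),\ \Sp(l),\ \Sp(l)\U(1),\ \Sp(l)\Sp(1),\\
\mathrm G_2,\ \Spin(7),\ \Spin(9).
\end{gathered}
\end{equation}
The numbers $\dim\Val_k^G$ are known for all of them \cite{Al03,B09,B11,B12,BV}. Tensor-valued valuations are governed by the theorem of Alesker, Bernig and Schuster \cite{ABS}: for $1\le k\le n-1$, the $\SO(n)$-module $\Val_k(\R^n)$ is multiplicity free, and the highest weights $\lambda$ that occur are those with $\lambda_j=0$ for $j>\min(k,n-k)$, $|\lambda_j|\neq1$ for all $j$, and $|\lambda_2|\le2$.

\subsubsection{Specific background}
Non-compact groups entered with the work of Alesker and Faifman \cite{AF} on the Lorentz group. Bernig and Faifman \cite{BF} then treated every signature. Let $p,q\ge1$ and $n=p+q\geq3$, and put
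\[
N=\begin{cases}3&\min(p,q)=1,\\ 2&\min(p,q)\ge2.\end{cases}
\]
They proved that the $\SO^+(p,q)$-invariant generalized valuations of each degree $1\le k\le n-1$ form a space of dimension $N$, whose non-zero elements are continuous exactly when $k=n-1$.

Later work produced Crofton formulas for these valuations \cite{Fa,BFS3}, extended them to pseudo-Riemannian manifolds \cite{BFS1}, and classified invariant valuations and curvature measures on space forms \cite{BFS2}. In all of it the isotropy group is the orthogonal group. Smooth valuations of intermediate degree are preserved only by elliptic linear maps \cite{BFK}, so they play no role here. We know of no earlier classification for the indefinite analogues of the other groups in \eqref{eq:compact}, or for tensor-valued valuations in indefinite signature.

\subsection{Results of the present paper}
Throughout, $V=\R^{p,q}$ with quadratic form $Q$, where $p,q\geq 1$ and $n\ge3$, and $G$ is a connected Lie subgroup of $\SO^+(p,q)$. A valuation is \emph{$G$-finite} if its orbit spans a finite-dimensional space. Such valuations are the components of equivariant valuations with values in finite-dimensional representations of $G$.

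We call $G$ \emph{reductive} if $V$ is completely reducible, and \emph{transitive on pseudospheres} if it is transitive on each connected component of $\{Q=\pm1\}$. If it is also transitive on each component of $\{Q=0\}\setminus\{0\}$, we call it \emph{isotropic}, following Wolf \cite{Wo}. An isotropic group is irreducible, hence reductive.

A reductive group that is transitive on pseudospheres is a real form of a group $G_c$ from \eqref{eq:compact}, see Section \ref{sec:orbits}. The isotropic ones are
\begin{gather*}
\SO^+(p,q),\ \U(a,b),\ \SU(a,b)\ (a+b\ge3),\ \Sp(a,b),\ \Sp(a,b)\U(1),\\
\Sp(a,b)\Sp(1),\ \mathrm G_{2(2)},\ \Spin(3,4),\ \Spin(8,1),
\end{gather*}
where $\Spin$ always denotes the identity component. The others lie in the following families.
\begin{itemize}
\item[(A)] $\SL(m,\R)$ and $\mathrm{GL}^+(m,\R)$ on $\R^m\oplus(\R^m)^*$, for $m\ge3$.
\item[(C)] $\Sp(2l,\R)\cdot H$ on $\R^{2l}\otimes\R^2$, for $l\ge1$ and $H=1$, $\SO(2)$, $\SO^+(1,1)$ or $\SL(2,\R)$. We omit $\Sp(2,\R)\cdot\SL(2,\R)=\SO^+(2,2)$.
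\item[(S)] $\Spin(5,4)$ on $\R^{8,8}$.
\end{itemize}
The two lists overlap only in $\U(1,1)=\Sp(2,\R)\cdot\SO(2)$. In case (C), for $t\in\R^2\setminus\{0\}$ let $\nu_t(K)$ be the volume of the image of $K$ under the map $(x_1,x_2)\mapsto t_1x_1+t_2x_2\in\R^{2l}$.

Our first theorem concerns continuous valuations.

\begin{MainTheorem}\label{thm:cont}
Let $G$ be reductive and transitive on pseudospheres, and let $\phi\in\Val_k(V)$ be $G$-finite.
\begin{enumerate}
\item If $k=n-1$, then $\phi$ is $\SO^+(p,q)$-invariant. These valuations form a space of dimension $N$.
\item If $1\le k\le n-2$ and $\phi\ne0$, then $n=2k$ and $G$ belongs to {\rm(A)} or {\rm(C)}. In case {\rm(A)}, $\phi$ is a linear combination of the volumes of the projections to the two summands. In case {\rm(C)}, $\phi=\int\nu_t\,d\mu(t)$ for a distribution $\mu$ on $\R\mathrm P^1$.
\end{enumerate}
For $1\le k\le n-2$,
\[
\dim\Val_k(V)^G=\begin{cases}
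2& G=\SL(m,\R)\text{ in {\rm(A)}},\ k=m,\\
1& G=\Sp(2l,\R)\cdot\SO(2),\ k=2l,\\
\infty& G=\Sp(2l,\R),\ k=2l,\\
0&\text{otherwise.}
\end{cases}
\]
\end{MainTheorem}

Our second theorem concerns generalized valuations. The superscript $\fin$ denotes the vectors that are finite under $\SO^+(p,q)$, respectively $\SO(n)$. In both cases they form a module over $\mathfrak{so}(n,\C)$.

\begin{MainTheorem}\label{thm:gen}
\begin{enumerate}
\item There are isomorphisms of $\mathfrak{so}(n,\C)$-modules
\[
\Val_k^{-\infty}(V)^{\fin}\cong
\begin{cases}
(\Val_k(\R^n)^{\fin})^{\oplus N}&2\le k\le n-2,\\
(\Val_k(\R^n)^{\fin})^{\oplus N}\oplus(\C^n)^{\oplus(N-1)}&k\in\{1,n-1\}.
\end{cases}
\]
\item Let $G\subset\SO^+(p,q)$ be any connected Lie subgroup. Every $G$-finite generalized valuation is $\SO^+(p,q)$-finite if and only if $G$ is isotropic and $G\ne\U(1,1)$. In that case
\[
\dim\Val_k^{-\infty}(V)^G=N\dim\Val_k(\R^n)^{G_c},\qquad 1\le k\le n-1.
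\]
\item For $G=\U(1,1)$, the dimensions of $\Val_k^{-\infty}(V)^G$ are $1,2,5,2,1$.
\end{enumerate}
\end{MainTheorem}

Together with \cite{ABS}, parts (1) and (2) give the multiplicity of every finite-dimensional representation of these groups. For $G=\SO^+(p,q)$ and scalar valuations, the two theorems give the dimensions found in \cite{BF}; our proofs do not use those results. Inserting the known values for $G_c$, we obtain the following.

\begin{UnnumberedCorollary}
Let $d_k=\dim\Val_k^{-\infty}(V)^G$. For $\U(a,b)$ with $m=a+b\ge3$ and $1\le k\le 2m-1$,
\[
d_k=2\min\left(\lfloor k/2\rfloor,\lfloor(2m-k)/2\rfloor\right)+2.
\]
For $\SU(a,b)$ the same holds, except that $d_m$ is larger by $8$ for even $m$ and by $4$ for odd $m$. For the quaternionic groups and $0<k<n$, $d_k$ is twice the number found in \cite{B12}. For the exceptional groups, $d_0,\dots,d_n$ are
\[
\begin{array}{ll}
\mathrm G_{2(2)}:&1,2,2,4,4,2,2,1,\\
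\Spin(3,4):&1,2,2,2,4,2,2,2,1,\\
\Spin(8,1):&1,2,4,6,12,20,30,40,54,40,30,20,12,6,4,2,1.
\end{array}
\]
\end{UnnumberedCorollary}

Our third theorem is the indefinite counterpart of Alesker's finiteness theorem.

\begin{MainTheorem}\label{thm:fin}
For reductive $G$, the following are equivalent:
\begin{enumerate}
\item $\dim\Val(V)^G<\infty$;
\item $\dim\Val^{-\infty}(V)^G<\infty$;
\item $G$ is transitive on pseudospheres and is not $\Sp(2l,\R)$.
\end{enumerate}
\end{MainTheorem}

We do not compute the finite dimensions in (2) for the non-isotropic groups.

Let us indicate the method and its sources. As in \cite{BF}, we represent valuations by differential forms. Away from the light cone, the form of a $G$-finite valuation is algebraic, and it is also the form of a valuation on a Euclidean space. Its boundary values define generalized valuations, but its pole is too strong for a continuous valuation of degree at most $n-2$. Boundary values $(Q\pm i0)^\lambda$ and analytic continuation in $Q$ were used for the intrinsic volumes in \cite{BFS1,BFS3}. Proposition \ref{prop:finite} combines Meth\'ee's description of invariant distributions \cite{Me} with Kostant's treatment of harmonic polynomials \cite{Ko}.

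\subsection*{Plan of the paper}
Section \ref{sec:basic} recalls the description of valuations by forms. In Section \ref{sec:orbits} we study orbits and $G$-finite generalized functions. Section \ref{sec:gen} contains the main part of Theorem \ref{thm:gen}, and Section \ref{sec:cont} the proof of Theorem \ref{thm:cont}. In Section \ref{sec:special} we treat $\U(1,1)$ and the non-isotropic groups, which completes the proofs of Theorems \ref{thm:gen} and \ref{thm:fin}.

\section{Basic definitions}\label{sec:basic}

\subsection{Homogeneous functions}
We identify $V$ and $V^*$ as $G$-modules and write $Q$ also for the dual form. Let $X=V^*\setminus\{0\}$, let $C=\{Q=0\}\subset X$ be the light cone, and let $S\subset X$ be a Euclidean unit sphere. The complement of $C$ has $N$ components. We write $\cD_d$ for the generalized functions on $X$ that are positively homogeneous of degree $d$.

Let $\bX_z=\{Q=z\}\subset V_\C^*$. These quadrics are irreducible and normal. Let $\cH=\bigoplus_j\cH_j$ be the space of $Q$-harmonic polynomials. Since $\C[\xi]=\cH\otimes\C[Q]$, restriction is a bijection $\cH\to\C[\bX_z]$ for every $z$.

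An open piece of a level set of $Q$ in $X$ is Zariski dense in $\bX_z$. Suppose that $P_i\in\cH$ are linearly independent and that the generalized functions $f_i$ are locally functions of $Q$. Integrating against test functions along the level sets, we see that on any open set
\begin{equation}\label{eq:unique}
\textstyle\sum_iP_if_i=0\quad\Longrightarrow\quad f_i=0\text{ for all }i.
\end{equation}

\subsection{Valuations and differential forms}
Let $1\le k\le n-1$ and $r=n-k$. On $V\times X$ put $\alpha=\sum\xi_idx_i$ and $E=\sum\xi_i\partial_{\xi_i}$. We consider forms
\[
\tau=\sum_{|I|=k,\ |J|=r}\tau_{IJ}(\xi)\,dx_I\wedge d\xi_J,\qquad\tau_{IJ}\in\cD_{-r},
\]
that satisfy
\begin{equation}\label{eq:form}
i_E\tau=0,\qquad\alpha\wedge\tau=0,\qquad d\tau=0.
\end{equation}
These are the pull-backs of the closed, vertical, translation-invariant generalized forms of bidegree $(k,r)$ on the cosphere bundle. Note that \eqref{eq:form} implies $d\alpha\wedge\tau=0$.

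By \cite{AB,BB} and \cite[Section 2]{BF16}, there is a continuous $\SL(V)$-equivariant injection $\phi\mapsto\tau_\phi$ from $\Val_k^{-\infty}(V)$ into this space, and it is onto for $k\geq2$; see also \cite{FW}. If $\phi$ is smooth, it is the integral over the normal cycle of a form $\omega$ with $d\omega$ vertical, and $\tau_\phi=d\omega$. (The cited papers compose with the antipodal map, which makes no difference here.)

In the extreme degrees there are the mutually dual descriptions
\begin{equation}\label{eq:extreme}
\begin{aligned}
\Val^{-\infty}_{n-1}(V)&\cong\cD_1/\cH_1,\\
\Val_1^{-\infty}(V)&\cong\Big\{u\in\cD_{-n-1}:\int_S\xi\,u=0\Big\}.
\end{aligned}
\end{equation}
The first is given by integration against the surface area measure, the second by integration against the support function $h_K$. By McMullen's theorem, $\Val_{n-1}(V)$ corresponds to the continuous functions in $\cD_1$. See \cite{GW} and \cite[Chapter 6]{Sc}.

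\subsection{Algebraic forms}
Let $\cA=\C[\xi][Q^{-1/2}]$. Its part of degree $d\in\mathbb Z$ is
\[
\cA_d=\bigoplus_{j\geq0} Q^{(d-j)/2}\,\cH_j .
\]
Let $\cZ_k$ be the space of solutions of \eqref{eq:form} with coefficients in $\cA_{-r}$. This definition involves only $V_\C$ and $Q$.

Let $V_c\cong\R^n$ be a real form of $V_\C$ on which $Q$ is positive definite. On $V_c^*\setminus\{0\}$, the space $\cA_d$ is exactly the space of $\SO(n)$-finite functions of degree $d$. Hence
\begin{equation}\label{eq:Z}
\cZ_k\cong\Val_k(\R^n)^{\fin},\qquad 2\le k\le n-1.
\end{equation}

\section{Geometry of the orbits}\label{sec:orbits}

\subsection{Complex orbits}
Let $G$ be reductive, with derived group $G'$. Let $\bG$ be the simply connected complex group with Lie algebra $\mathfrak g'_\C$. It acts algebraically on every finite-dimensional complex $G$-module. Let $G_c$ be a maximal compact subgroup of the Zariski closure of $G$ in $\SO(V_\C)$. We choose $V_c$ invariant under $G_c$ and write $S_c$ for the unit sphere of $V_c^*$.

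\begin{Lemma}\label{lem:orbits}
\begin{enumerate}
\item If $G_c$ is not transitive on $S_c$, then $G$ is not transitive on pseudospheres and $\dim\Val_{n-1}(V)^G=\infty$.
\item If $G_c$ is transitive on $S_c$, then $\bG$ is transitive on $\bX_z$ for $z\neq0$, and $G'$ is transitive on pseudospheres.
\item If, in addition, $n\ge5$ or $G=\SO^+(p,q)$, then $\bG$ has an orbit in $\bX_0$ whose complement has codimension at least $2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) There is a homogeneous $G$-invariant polynomial $f\notin\C[Q]$, of degree $d$ say, and we may take it real on $V^*$. The invariant function $f^2/Q^d$ is not constant on any open set, which gives the first claim. The functions $(f^4+sQ^{2d})^{1/(4d)}$, $s>0$, are continuous, even, $1$-homogeneous and linearly independent. By \eqref{eq:extreme} this gives the second claim.

(2) Since $S_c$ is simply connected, the derived group $G_c'$ is also transitive on it. So $S_c$ lies in an open $\bG$-orbit in $\bX_1$. Let $f_i$ generate the ideal of the complement of this orbit, and let $\bar f_i$ be the conjugates with respect to $V_c$. The $G_c'$-average of $\sum f_i\bar f_i$ lies in the ideal. It is a positive constant on $S_c$, hence on $\bX_1$, so the complement is empty. It follows that all $G'$-orbits in the pseudospheres are open.

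(3) The case $G=\SO^+(p,q)$ is clear. For $n\ge5$ the ring $\C[\bX_0]$ is factorial, by the Klein--Nagata theorem, and its units are the constants. A $\bG$-invariant prime divisor is therefore defined by a semi-invariant function, which is invariant because $\bG$ is semisimple. But $\C[\bX_0]\cong\cH\cong\C[\bX_1]$ has only constant invariants, by (2). Hence there is no invariant divisor, and so no non-constant invariant rational function. By Rosenlicht's theorem there is an open orbit, and its complement contains no divisor.
\end{proof}

For the rest of this section, $G$ is reductive and transitive on pseudospheres. Then $G_c$ belongs to \eqref{eq:compact}. Its center has dimension at most one, so $G$ and $G_c$ have the same complexified Lie algebra.

The lists in the introduction are obtained by going through the real structures of $V_\C$. For the unitary groups, conjugation either interchanges or preserves the summands of $\C^m\oplus(\C^m)^*$. For the quaternionic groups, conjugation on $\C^{2l}\otimes\C^2$ is a product of two quaternionic or of two real structures. The spin modules in dimensions $7$ and $9$ are real for the indefinite signatures $(3,4)$, $(8,1)$ and $(5,4)$. For transitivity on the light cone, compare \cite{Alt,Wo}.

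\subsection{The singular set}
Let $Z\subset C$ be the set of points whose $G'$-orbit has dimension less than $n-1$. It is a closed $G$-invariant cone. In the situation of Lemma \ref{lem:orbits}(3) it contains no open piece of $C$. Therefore
\begin{equation}\label{eq:empty}
Z=\emptyset\quad\text{if $G$ is isotropic and $G\neq\U(1,1)$.}
\end{equation}
In the three families, $Z$ is the following submanifold of $X$, by Witt's theorem and by \cite{Ig}.
\begin{itemize}
\item[(A)] The non-zero vectors of the two summands.
\item[(C)] The non-zero vectors of the subspaces $U_t=\R^{2l}\otimes t$, $t\in\R\mathrm P^1$. For $l=1$ this is all of $C$.
\item[(S)] The cone of pure spinors.
\end{itemize}

Let $G_1$ be $\SL(m,\R)$, $\Sp(2l,\R)$ or $\Spin(5,4)$, respectively. Each $G_1$-orbit in $Z$ is the orbit of a highest weight vector.

Moreover, $Z$ carries a smooth positive $G_1$-invariant density $\delta_Z$ which, viewed as a generalized function on $X$, lies in $\cD_{-n/2}$. In (A), take Lebesgue measure on the two summands. In (C), average Lebesgue measure on $U_t$ over $t$. In (S), the highest weight is $\omega_4=\frac12(1,1,1,1)$, and the roots of the nilradical of the corresponding parabolic subgroup add up to $8\omega_4$. So there is an invariant measure on $Z$, homogeneous of degree $8=n/2$.

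\begin{Lemma}\label{lem:weight}
Let $\xi_0$ be a highest weight vector of a non-trivial irreducible representation of a connected split semisimple group. A finite vector in the space of generalized functions of degree $d$ on the orbit of $\xi_0$ is zero if $d<0$, and is constant if $d=0$.
\end{Lemma}

\begin{proof}
Such functions are smooth, by transitivity. On an irreducible space of them, evaluation at $\xi_0$ is a non-zero highest weight vector of the dual space. Its weight is $d$ times that of $\xi_0$, and must be dominant.
\end{proof}

\subsection{Finite generalized functions}

\begin{Proposition}\label{prop:finite}
Let $u\in\cD_d$ be $G$-finite. On $X\setminus Z$, $u$ is a finite sum $\sum P_if_i$, where the $P_i\in\cH$ are homogeneous and the $f_i$ are homogeneous of degree $d-\deg P_i$ and locally functions of $Q$.
\end{Proposition}

\begin{proof}
Write $u$ as a component of an equivariant generalized function $\mathbf u$ of degree $d$ with values in a finite-dimensional $G$-module $W$. For $\xi\in X\setminus Z$, let $\mathfrak h_\xi\subset\mathfrak g'$ be the stabilizer. We claim that evaluation at $\xi$ is a bijection
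\begin{equation}\label{eq:eval}
(\cH\otimes W)^{\bG}\longrightarrow W^{\mathfrak h_\xi}.
\end{equation}

Put $z=Q(\xi)$. The orbit $\bG\xi$ is open in $\bX_z$, with complement of codimension at least $2$ by Lemma \ref{lem:orbits}. (In the cases not covered by part (3) of the lemma, $Z=C$ and so $z\neq0$.) By normality, $\C[\bG\xi]=\C[\bX_z]\cong\cH$. Frobenius reciprocity identifies the left side of \eqref{eq:eval} with the vectors of $W$ fixed by the stabilizer of $\xi$ in $\bG$. It remains to see that this stabilizer is connected.

For $z\ne0$, $\bX_z$ is homotopy equivalent to $S^{n-1}$. The manifold $\bX_0\setminus\{0\}$ is homotopy equivalent to the Stiefel manifold of $2$-frames in $\R^n$, which is simply connected for $n\geq4$. Removing a subvariety of codimension at least $2$ does not change the fundamental group. Thus $\bG\xi$ is simply connected and the stabilizer is connected, unless $n=3$ and $z=0$. In that case $G=\SO^+(2,1)$, and the action on $W$ factors through $\SO(3,\C)$, where the stabilizer is connected. The claim follows.

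Choose a homogeneous basis $\mathbf P_i$ of $(\cH\otimes W)^{\bG}$. By the claim, the spaces $W^{\mathfrak h_\xi}$ form a vector bundle over $X\setminus Z$ with frame $\mathbf P_i$. The $\mathfrak h_\xi$ also form a vector bundle. For a smooth local section $A(\xi)$ of it, the vector field $\xi\mapsto A(\xi)\xi$ vanishes, so equivariance gives $A\mathbf u=0$. Hence $\mathbf u=\sum f_i\mathbf P_i$ with unique generalized functions $f_i$. By uniqueness they are homogeneous and $G'$-invariant. The $G'$-orbits in $X\setminus Z$ are open in the level sets of $Q$, so the $f_i$ are locally functions of $Q$.
\end{proof}

\section{Dimension of the space of generalized invariant valuations}\label{sec:gen}

\subsection{Boundary values}
Let $\cF_d$ be the space of $\SO^+(p,q)$-finite elements of $\cD_d$. Let $\mathcal I_\lambda\subset\cD_{2\lambda}$ consist of the elements that are locally functions of $Q$, that is, of the $\SO^+(p,q)$-invariant ones. By Proposition \ref{prop:finite} and \eqref{eq:unique},
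\begin{equation}\label{eq:F}
\cF_d=\bigoplus_{j\ge0}\cH_j\otimes\mathcal I_{(d-j)/2}.
\end{equation}

\begin{Lemma}\label{lem:bv}
We have $\dim\mathcal I_\lambda=N$, so that $\cF_d\cong\cH^{\oplus N}$. There are linear maps $\bv_1,\dots,\bv_N:\cA\to C^{-\infty}(X)$, commuting with all polynomial differential operators, whose sum $\cA_d^{\oplus N}\to\cF_d$ is bijective for $d<0$.
\end{Lemma}

\begin{proof}
We use \cite[Section 3.2]{Ho}. The homogeneous distributions of degree $\lambda$ on $\R$ form a plane, and those vanishing on $y>0$ form a line in it. For $\lambda<0$ a basis of the plane is $(y\pm i0)^\lambda$, and both elements equal $y^\lambda$ on $y>0$.

If $\min(p,q)\geq2$, the submersion $Q:X\to\R$ has connected fibers, so $\mathcal I_\lambda$ is this plane. Define $\bv_{1},\bv_2$ by $PQ^\lambda\mapsto P\,(Q\pm i0)^\lambda$.

If $\min(p,q)=1$, we may assume $q=1$. The fibers over $y>0$ are connected, and those over $y\le0$ have two components. An element of $\mathcal I_\lambda$ is then a pair of homogeneous distributions that agree on $y>0$, so $\dim\mathcal I_\lambda=3$. We may now choose the sign in $(Q\pm i0)^\lambda$ independently on the two components of $\{Q\le0\}$. The choices $(+,+)$, $(-,-)$, $(+,-)$ give a basis of $\mathcal I_\lambda$ for $\lambda<0$, and they define $\bv_1,\bv_2,\bv_3$.

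The commutation follows from the rules for multiplying $(y\pm i0)^\lambda$ by $y$ and differentiating it. For $d<0$ all exponents in \eqref{eq:F} are negative, which gives bijectivity.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gen}(1)}
Let first $2\le k\le n-2$. By Lemma \ref{lem:bv}, a form with coefficients in $\cF_{-r}$ is uniquely $\sum\bv_i(\tau_i)$, with $\tau_i$ having coefficients in $\cA_{-r}$. The left sides of \eqref{eq:form} have coefficients of degree $-r\pm1<0$. By the lemma again, $\sum\bv_i(\tau_i)$ satisfies \eqref{eq:form} if and only if each $\tau_i$ does. Hence $\Val_k^{-\infty}(V)^\fin\cong\cZ_k^{\oplus N}$, and \eqref{eq:Z} applies.

For $k\in\{1,n-1\}$ we use \eqref{eq:extreme}. In the Euclidean case it gives $\Val_k(\R^n)^\fin\cong\cH/\cH_1$. So we must show that $\Val_k^{-\infty}(V)^\fin$ is $\cH^{\oplus N}$ with one copy of $\cH_1$ removed.

For $k=n-1$, an element of $\cD_1$ is finite exactly when its class modulo $\cH_1$ is finite. The space is therefore $\cF_1/\cH_1$, as required.

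For $k=1$, the space is the kernel of the equivariant map $\cF_{-n-1}\to V^*_\C$, $u\mapsto\int_S\xi\,u$. It suffices to show that this map is non-zero. If it vanished on all $\xi_i(Q+i0)^{-n/2-1}$, we would get $\int_S(Q+i0)^{-n/2}=0$. However,
\[
\int_SA(\xi)^{-n/2}=\vol(S)\,(\det A)^{-1/2}
\]
holds for positive definite forms $A$, and by analytic continuation for $A=Q+i\epsilon|\xi|^2$. The right side has a non-zero limit as $\epsilon\to0^+$. \qed

\subsection{Proof of sufficiency in Theorem \ref{thm:gen}(2)}
Let $G$ be isotropic and $G\neq\U(1,1)$. By \eqref{eq:empty} and Proposition \ref{prop:finite}, every $G$-finite element of $\cD_d$ lies in $\cF_d$. If $\phi$ is $G$-finite, so are the coefficients of $\tau_\phi$. Hence $\phi$ is $\SO^+(p,q)$-finite.

The dimension formula follows by taking $\mathfrak g_\C$-invariants in part (1). The summands $\C^n$ contribute nothing, since $G$ is irreducible. \qed

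\section{Continuity of invariant valuations}\label{sec:cont}

\subsection{The singularities of a continuous valuation}
The next lemma needs no invariance assumption.

\begin{Lemma}\label{lem:reg}
Let $\phi\in\Val_k(V)$, $1\le k\le n-1$, and let $u$ be the restriction to $S$ of a coefficient of $\tau_\phi$. For $\rho,\theta\in C^\infty(S)$ with $\theta$ real, the push-forward $\theta_*(\rho u)$ is the second derivative of a continuous function on $\R$. In particular, $u$ is annihilated by every smooth function that vanishes on its support.
\end{Lemma}

\begin{proof}
On $V\times S$ write $\tau_\phi=\alpha\wedge\beta$ with $\beta$ translation-invariant. Let $K$ be a smooth body of positive curvature. Its normal cycle is parametrized by $\xi\mapsto(\nabla h_K(\xi),\xi)$. Let $u_K$ be the pull-back of $\beta$ under this map. It is well defined because the coefficients of $\beta$ depend only on $\xi$.

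For smooth $\phi$, Stokes' theorem gives the variation formula (compare \cite{BFu})
\begin{equation}\label{eq:var}
\frac{d}{ds}\Big|_{s=0}\phi(K+sL)=\pm\int_Sh_L\,u_K
\end{equation}
for smooth $L$ of positive curvature. By McMullen's theorem, $\phi(K+sL)$ is a polynomial in $s\geq0$ of degree at most $n$. Smoothing $\phi$ over $\mathrm{GL}(V)$ therefore shows that \eqref{eq:var} holds for continuous $\phi$. For the same reason, the left side is a continuous function of an arbitrary convex body $L$.

We first prove the assertion for $u_K$, and may assume $\rho\ge0$. Let $\chi_\epsilon$ be the standard mollifications of $\max(y,0)$, and put $F_{\epsilon,y}=\rho\,\chi_\epsilon(\theta-y)$. Let $y$ range over a compact interval. The functions $F_{\epsilon,y}$ are uniformly bounded. The only unbounded term of their Hessians is $\rho\,\chi_\epsilon''(\theta-y)\,d\theta\otimes d\theta$, and it is non-negative. So for a large constant $R$, all $R+F_{\epsilon,y}$ are support functions of smooth bodies of positive curvature.

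As $\epsilon\to0$ these bodies converge, uniformly in $y$. By \eqref{eq:var}, the functions $g_\epsilon(y)=\int_SF_{\epsilon,y}\,u_K$ converge locally uniformly. Since $g_\epsilon''\to\theta_*(\rho u_K)$, the assertion holds for $u_K$.

As $d\alpha\wedge\tau_\phi=0$, the restriction of $\beta$ to the contact hyperplanes is primitive. A primitive form of middle degree that vanishes on all Lagrangian subspaces is zero \cite[Lemma 1.4]{BB}. For fixed $\xi$, the tangent spaces of the normal cycles above fill an open subset of the Lagrangian Grassmannian. Thus $u$ is locally a linear combination, with smooth coefficients, of finitely many $u_K$. A partition of unity gives the assertion for $u$.

Finally, let $\theta$ vanish on the support of $u$. Then $\theta_*(\rho u)$ is supported at $0$, and being the second derivative of a continuous function, it is a multiple of $\delta$. Hence $\int_S\rho\,\theta u=0$ for all $\rho$.
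\end{proof}

\begin{Lemma}\label{lem:pole}
If $0\neq Q^{-s}P\in\cZ_k$ with $P$ a polynomial form, then $s\geq1+r/2$.
\end{Lemma}

\begin{proof}
The coefficients of $P$ have degree $2s-r$, so we must exclude the degrees $0$ and $1$. If $P$ is constant, $i_EP=0$ forces $P=0$.

If $P$ is linear, then $\gamma=dP$ is constant and $(r+1)P=i_E\gamma$, by Cartan's formula. Closedness reads $Q\gamma=s\,dQ\wedge P$. So $dQ\wedge\gamma=0$ at every point, and $\gamma$ is divisible by every $d\xi_i$. As $\gamma\neq0$, we get $k=1$ and $\gamma=\eta\wedge d\xi_1\wedge\dots\wedge d\xi_n$ with a constant $1$-form $\eta\neq0$ on $V$. Now $\alpha\wedge P=0$ says that $\xi\wedge\eta=0$ for all $\xi$, which is impossible.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cont}}

\subsubsection{Degree $n-1$}
The valuation corresponds to a continuous $G$-finite function $f\in\cD_1$. By Proposition \ref{prop:finite}, on each component $\mathcal O$ of $X\setminus C$ it is a finite sum $\sum_jP_j|Q|^{(1-j)/2}$ with $P_j\in\cH_j$. A non-zero $P_j$ does not vanish on an open piece of $C$. Since $f$ is locally bounded, $P_j=0$ for $j\geq2$. Since $f$ is continuous, $P_1$ is the same for all $\mathcal O$. So, modulo $\cH_1$, $f$ is a linear combination of the $N$ functions $|Q|^{1/2}1_{\mathcal O}$. This proves (1).

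From now on $1\le k\le n-2$, so that $r\ge2$, and $\tau=\tau_\phi\neq0$.

\subsubsection{The form is supported on the light cone}
By Proposition \ref{prop:finite}, on each component $\mathcal O$ the form $\tau$ agrees with an element of $\cZ_k$. Suppose this element is non-zero. Its parts with integer and with half-integer powers of $Q$ both lie in $\cZ_k$. Write the more singular part as $Q^{-s}P$ with $Q\nmid P$. By Lemma \ref{lem:pole}, $s\ge2$.

Choose $\xi_0\in S\cap\partial\mathcal O$ and a coefficient of $P$ that does not vanish at $\xi_0$. Let $u$ be the corresponding coefficient of $\tau$. Let $\theta=\pm Q|_S$ be positive on $\mathcal O$, and let $\rho\ge0$ be a bump function concentrated near $\xi_0$. As $d\theta\neq0$ at $\xi_0$,
\[
\theta_*(\rho u)=(c+o(1))\,y^{-s}\quad\text{as }y\to0^+,\qquad c\ne0.
\]
A second primitive of this function is unbounded, which contradicts Lemma \ref{lem:reg}. So $\tau$ is supported on $C$, and the same lemma gives $Q\tau=0$.

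\subsubsection{The form is supported on $Z$}
Let $\xi\in C\setminus Z$. By Proposition \ref{prop:finite} and \eqref{eq:unique}, near $\xi$ we have $\tau=\sigma\,\delta(Q)$ with a polynomial form $\sigma$ whose coefficients have degree $2-r\le0$. Thus $\sigma$ is constant. Since $i_E\sigma=0$ on an open piece of $C$, and such a piece spans $V^*$, we get $\sigma=0$.

Hence $\tau$ is supported on $Z$. By \eqref{eq:empty}, $G$ belongs to (A), (C) or (S).

\subsubsection{The degree is at most $n/2$}
Let $\Xi=\sum_i\frac{\partial Q}{\partial\xi_i}\partial_{x_i}$, so that $i_\Xi d\alpha=-dQ$. We have $dQ\wedge\tau=d(Q\tau)=0$. Contracting $d\alpha\wedge\tau=0$ with $\Xi$ therefore gives $d\alpha\wedge i_\Xi\tau=0$. Multiplication by the symplectic form $d\alpha$ is injective on $(n-1)$-forms, so $i_\Xi\tau=0$. By Cartan's formula, $\mathcal L_\Xi\tau=0$.

On translation-invariant forms, $\mathcal L_\Xi$ is the algebraic derivation with $dx_i\mapsto d(\partial Q/\partial\xi_i)$ and $d\xi_i\mapsto0$. This is the lowering operator of an $\mathfrak{sl}_2$-action in which bidegree $(k,r)$ has weight $k-r$. It is injective in positive weight. Hence $r\geq n/2$.

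\subsubsection{The middle degree}
By Lemma \ref{lem:reg}, $\tau=\sigma\,\delta_Z$, where the coefficients of $\sigma$ are generalized functions on $Z$. They are $G_1$-finite and homogeneous of degree $n/2-r\le0$. Apply Lemma \ref{lem:weight}, in case (C) after integrating against a test function of $t$. We find that $k=r=n/2$ and that $\sigma$ is constant along the $G_1$-orbits.

In case (S) each orbit spans $V^*$, so $i_E\sigma=0$ gives $\sigma=0$. This case is thus excluded.

In cases (A) and (C) each orbit is $U\setminus\{0\}$ for a $k$-dimensional subspace $U\subset V^*$. The conditions $\alpha\wedge\sigma=0$ and $i_E\sigma=0$, at all points of $U$, say that $\sigma$ takes values in the line $\bigwedge^kU\otimes\bigwedge^rU^\perp$. A generator of this line times Lebesgue measure on $U$ is, up to a factor, the form of the valuation $K\mapsto\vol(\text{image of $K$ in }V/U^\perp)$. Indeed, both are obtained by integrating the conormal cycles of the translates of $U^\perp$. This proves (2).

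\subsubsection{Invariant valuations}
In case (A), the two projection volumes are $\SL(m,\R)$-invariant. Under $\mathrm{GL}^+(m,\R)$ they transform by $\det^{\pm1}$.

In case (C), $\nu_t$ is continuous, $\Sp(2l,\R)$-invariant, and homogeneous of degree $2l$ in $t$. We may therefore regard $\mu$ as an even generalized function of degree $-2l-2$ on $\R^2\setminus\{0\}$. The map $\mu\mapsto\phi$ is then injective and $\SL(2,\R)$-equivariant. There are four cases.
\begin{itemize}
\item For $H=1$, the $\nu_t$ span an infinite-dimensional space.
\item For $H=\SO(2)$, $\mu$ is a multiple of $|t|^{-2l-2}$, and $\int_{|t|=1}\nu_t\,dt$ is indeed continuous.
\item For $H=\SL(2,\R)$, Lemma \ref{lem:weight} gives $\mu=0$.
\item For $H=\SO^+(1,1)$, acting diagonally, $\mu(1,y)$ is homogeneous of degree $-l-1\le-2$ in $y$. Apply Lemma \ref{lem:reg} with $\theta$ a local extension of the function $t_2/t_1$ on $Z\cap S$, and with $\rho$ chosen so that $\theta_*(\rho u)=\mu(1,y)$ near $0$. We get $\mu(1,y)=g''$ near $0$, with $g$ continuous. Pairing with $\psi(y/\epsilon)$, for a test function $\psi$, gives a constant times $\epsilon^{-l}$ on the left and $o(\epsilon^{-1})$ on the right. So $\mu(1,y)=0$. Likewise $\mu(y,1)=0$.
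\end{itemize}
This completes the proof of Theorem \ref{thm:cont}. \qed

\section{The group $\U(1,1)$ and the non-isotropic groups}\label{sec:special}

\subsection{Proof of Theorem \ref{thm:gen}(3)}
Let $V^*$ be the space of real $2\times2$ matrices with $Q=\det$. The group $G=\SL(2,\R)\cdot\SO(2)$ acts by left and right multiplication. It is isotropic, so its invariants in $\cD_d$ form the plane $\mathcal I_{d/2}$. Its finite-dimensional modules are semisimple, and $V$ contains no invariant vector. By \eqref{eq:extreme}, the dimension in degrees $1$ and $3$ is $2$.

Let $k=2$. By \eqref{eq:Z} and \cite{Al03}, the space $\cZ_2^{\mathfrak g}$ has dimension $\dim\Val_2(\R^4)^{\U(2)}=2$. Its elements involve only integer powers of $Q$, because $-\mathrm{id}\in\U(2)$. Their boundary values span a $4$-dimensional space of invariant, $\SO^+(2,2)$-finite valuations. The valuation $\int_{|t|=1}\nu_t\,dt$ is invariant too, and by Theorem \ref{thm:cont} it is not $\SO^+(2,2)$-finite. So the dimension is at least $5$.

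For the upper bound, let $\tau$ be an invariant solution of \eqref{eq:form}. By Proposition \ref{prop:finite}, it agrees with elements $\tau_\pm\in\cZ_2^{\mathfrak g}$ on $\{\pm Q>0\}$. Subtracting $\bv_1(\tau_-)$, we may assume $\tau_-=0$. We show that $\tau_+=0$ by restricting to a transversal curve, as in \cite[Lemma 5.6]{BF}.

The curve $\gamma(y)=\mathrm{diag}(1,y)$ is transversal to the orbits, so the coefficients of $\tau$ can be restricted to it. For $g_\lambda=\mathrm{diag}(\lambda,\lambda^{-1})\in\SL(2,\R)$ we have $g_\lambda\gamma(y)=\lambda\gamma(\lambda^{-2}y)$. Hence the restrictions of the $\tau_{IJ}$, in matrix coordinates, are homogeneous distributions on $\R$. If $\tau_+\ne0$, it has a pole along $C$ by Lemma \ref{lem:pole}, and the order is the same at all points by transitivity. Some restriction then equals $cy^{-s}$ on $y>0$ and $0$ on $y<0$, with $c\neq0$ and $s$ a positive integer. No homogeneous distribution has this form \cite[Section 3.2]{Ho}.

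It remains to show that the invariant solutions supported on $C$ form a space of dimension at most $3$. Such a solution is $\sigma\,\delta^{(j)}(Q)$ plus terms of lower order, where $\sigma$ is equivariant on $C$ and homogeneous of degree $2j$. So $\sigma$ is determined by its value $\sigma_0$ at $\gamma(0)$, and $g_\lambda\sigma_0=\lambda^{2j}\sigma_0$. The leading terms of \eqref{eq:form} give
\[
i_E\sigma=\alpha\wedge\sigma=dQ\wedge\sigma=d\alpha\wedge\sigma=0.
\]
At $\gamma(0)$ we have $E=\partial_{\xi_{11}}$, $\alpha=dx_{11}$ and $dQ=d\xi_{22}$. Thus $\sigma_0=dx_{11}\wedge d\xi_{22}\wedge\eta$ with $\eta$ in the span of
\[
dx_{12}\wedge d\xi_{21},\qquad dx_{21}\wedge d\xi_{12},\qquad dx_{12}\wedge d\xi_{12}-dx_{21}\wedge d\xi_{21}.
\]
Different orders $j$ correspond to different eigenspaces of $g_\lambda$ in this $3$-dimensional space. The bound follows. \qed

\subsection{Proof of necessity in Theorem \ref{thm:gen}(2)}
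By \eqref{eq:F} and \eqref{eq:unique}, the support of a non-zero element of $\cF_1$ contains an open piece of a level set of $Q$. A $G$-finite element $u\neq0$ of $\cD_1$ with smaller support therefore defines a valuation of degree $n-1$ that is $G$-finite but not $\SO^+(p,q)$-finite.

If $G$ preserves a subspace $0\neq U\subsetneq V^*$, take for $u$ Lebesgue measure on $U$ times a homogeneous polynomial of degree $1+\operatorname{codim}U$.

Otherwise $G$ is irreducible, hence reductive. If it is not transitive on pseudospheres, then $\Val_{n-1}(V)^G$ is infinite-dimensional by Lemma \ref{lem:orbits}, while $\Val_{n-1}(V)^\fin$ is finite-dimensional by Theorem \ref{thm:cont}. The group $\U(1,1)$ was dealt with above.

There remain (S), and (C) with $l\ge2$. Here $\delta_Z$ is $G$-finite. In case (S) it is invariant. In case (C), let $\xi_1,\xi_2\in\R^{2l}$ be the components of $\xi$. The generalized functions
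\[
\int_{|t|=1}\delta(t_2\xi_1-t_1\xi_2)f(t)\,dt,
\]
with $f$ a homogeneous polynomial of degree $2l-2$, form a $G$-module, because the integrand has degree $-2$ in $t$. The choice $f=|t|^{2l-2}$ gives a multiple of $\delta_Z$. In both cases we take for $u$ the product of $\delta_Z$ with a homogeneous polynomial of degree $1+n/2$ that does not vanish identically on $Z$. \qed

\subsection{Proof of Theorem \ref{thm:fin}}
Clearly (2) implies (1). By Lemma \ref{lem:orbits} and Theorem \ref{thm:cont}, (1) implies (3).

Assume (3), and consider the invariant solutions $\tau$ of \eqref{eq:form}. By the proof of Proposition \ref{prop:finite}, on $X\setminus Z$ they are sums $\sum f_i\mathbf P_i$ with finitely many fixed $\mathbf P_i$. Each $f_i$ is locally a function of $Q$ of a fixed degree of homogeneity, and $C\setminus Z$ has finitely many components. So these restrictions form a finite-dimensional space.

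Now let $\tau$ be supported on $Z$. The group $G\times\R_{>0}$ has finitely many orbits in $X$; this is where $\Sp(2l,\R)$ must be excluded. By \cite[Lemma A.1]{BF}, the dimension of the space of such $\tau$ is at most
\[
\sum_{Y\subset Z}\ \sum_{j\geq0}\dim\big(\mathrm{Sym}^j(T_\xi X/T_\xi Y)\otimes F_\xi\big)^{\mathrm{Stab}(\xi)}.
\]
Here $Y$ runs over the orbits in $Z$, $\xi$ is a point of $Y$, and $F_\xi$ is a finite-dimensional module independent of $j$. The sum is finite if some element of $\mathrm{Stab}(\xi)$ contracts $T_\xi X/T_\xi Y$. It suffices to find a diagonalizable $g\in G$, with positive eigenvalues, whose top eigenspace contains $\xi$ and is tangent to $Y$: we then rescale $g$ so that it fixes $\xi$.

In case (S), take a regular dominant element of a split torus for which $\xi$ is a highest weight vector. In case (A), take $\mathrm{diag}(\lambda^{m-1},\lambda^{-1},\dots,\lambda^{-1})$ with $\lambda>1$, in a basis of the summand containing $\xi$ that starts with $\xi$. In case (C) write $\xi=v\otimes t$, and take $g\in\Sp(2l,\R)$ with top eigenspace $\R v$. Its top eigenspace on $V^*$ is $v\otimes\R^2$, which is tangent to $Y$ unless $H=\SO^+(1,1)$ and $t$ is an eigenvector of $H$. In that case multiply $g$ by an element of $H$ that expands $t$. \qed

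\end{document}
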